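\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Znu}{\mathbb{Z}^{\nu}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\core}{\mathcal{A}_{\circ}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\meets}[2]{#1\cap #2\neq\emptyset}
\newcommand{\ds}{\delta_{\mathrm{s}}}
\newcommand{\dsf}{\delta_{\mathrm{s},1}}
\newcommand{\dss}{\delta_{\mathrm{s},2}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spec}{spec}

\begin{document}
\title{Supersymmetric fermion lattice dynamics:\\
the exact summability threshold\\ and the closability of superderivations}
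\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moriya proved that a nilpotent superderivation of finite range on the CAR
algebra generates a $C^*$-dynamics, and that it commutes with this dynamics if
supersymmetry is unbroken. We determine how far his theorem extends. Let the
local charges satisfy $\sup_x\sum_{X\ni x}w(|X|)\|\Psi(X)\|<\infty$ for a
regular weight $w$, with no assumption of decay in space. The theorem holds for
all such models if and only if $\int_1^\infty w(s)s^{-5/2}ds=\infty$. Among
power weights the critical exponent is thus $3/2$. At this exponent the
commutation relation holds on an invariant Banach algebra, whether supersymmetry
is broken or not. We also characterize norm-closability of the superderivations.
For a periodic model, closability of the nilpotent superderivation is equivalent
to unbroken supersymmetry and to vanishing ground state energy density. Moriya's
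closability conjecture therefore fails in every periodic model with broken
supersymmetry.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Lattice fermions can be supersymmetric without any boson field, as the models of
Nicolai \cite{Nic} and of Fendley, Schoutens and de Boer \cite{FSB} show. The
supercharge is a formal sum $Q=\sum_X\Psi(X)$ of odd local operators, and the
Hamiltonian is $H=\{Q,Q^*\}$. On an infinite lattice one works instead with the
superderivation $\delta=[Q,\cdot\,]_\gamma$ and the derivation
$d=\delta\delta^*+\delta^*\delta$.

A general theory was given by Moriya \cite{M1}. His main theorem assumes that
$\Psi$ is bounded and of finite range and that $\delta^2=0$. It says that the
closure of $d$ generates a $C^*$-dynamics and that, if supersymmetry is
unbroken, the closures of the superderivations commute with this dynamics. The
last hypothesis serves to make the superderivations closable. The introduction
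of \cite{M1} conjectures that they are closable in the broken case too.

We obtain the following results, collected in Theorem~\ref{thm:main} and
Proposition~\ref{prop:periodic}.
\begin{enumerate}
\item Let $w$ be a weight between $s$ and $s^{3/2}$, in the sense of
Definition~\ref{def:weight}. Moriya's theorem holds for all nilpotent $\Psi$
with $\sup_x\sum_{X\ni x}w(|X|)\|\Psi(X)\|<\infty$ if and only if
\begin{equation}\label{eq:osgood}
\int_1^\infty \frac{w(s)}{s^{5/2}}\,ds=\infty .
\end{equation}
If the integral converges, there is a model in this class, with unbroken
supersymmetry, for which no extension of $d$ generates a $C^*$-dynamics.
\item For $w(s)=s^{3/2}$, and in particular for finite range, the hypothesis of
unbroken supersymmetry can be removed. The superderivations commute with the
dynamics on an explicit invariant Banach algebra.
\item The superderivation $\delta$ is closable if and only if $\omega\circ\delta$
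is bounded for some state $\omega$. For periodic models this happens exactly when
supersymmetry is unbroken. So the conjecture is false, and the commutation
relation in item 2 cannot be expressed through closures.
\end{enumerate}

The usual existence theorems for lattice dynamics assume an exponential weight
in $|X|$ \cite[Theorem 6.2.4]{BR} or decay of the interaction in space
\cite{NSY}. Teufel, Wesle and Wessel \cite{TWW} allow the strength of spatially
localized terms to grow linearly with position, a different extension from ours.
We control observables by a sum of one-site oscillations. This seminorm comes
from interacting particle systems \cite{Lig}, and a quantum version was used by
Matsui \cite{Mat}. Condition \eqref{eq:osgood} is an analogue of Osgood's
condition for ordinary differential equations; compare \cite{AB}.

On the side of symmetry breaking, Sannomiya, Katsura and Nakayama \cite{SKN}
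found a local operator with constant nonzero supervariation in an extended
Nicolai model. Moriya \cite{M2} averaged this operator over translations to prove
that the energy density of that model is positive, using ideas of Buchholz and
Ojima \cite{BO} and Buchholz \cite{Bu}. The estimates of \cite{M2} already imply
non-closability for that model, although this conclusion is not drawn there. We
use the same averaging. What we add is that such an operator exists in
\emph{every} broken model.

Sect.~\ref{sec:notation} fixes the notation and introduces an order parameter.
Sect.~\ref{sec:overview} explains informally where the threshold comes from.
Sect.~\ref{sec:main} constructs the dynamics, settles closability and states the
main theorem. Sect.~\ref{sec:examples} contains examples, including the one that
proves optimality. Sect.~\ref{sec:abs} discusses the consequences for the axioms
of \cite{M1} and says what is left open.

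\section{Notation}\label{sec:notation}

\subsection{Superderivations}

Let $\F$ be the CAR algebra generated by $a_x$, $x\in\Znu$, and let $\gamma$ be
its grading. The letters $X,Y,\Lambda$ denote finite subsets of $\Znu$. We write
$\F(X)$ for the subalgebra generated by the sites of $X$, and
$\core=\bigcup_X\F(X)$ for the local algebra. For $Z\in\F$ put
$[B,Z]_\gamma=BZ-ZB$ if $B$ is even, and $[B,Z]_\gamma=BZ-\gamma(Z)B$ if $B$ is
odd. Homogeneous elements with disjoint supports have zero graded commutator.

A \emph{superderivation} is a linear map $\theta$ from a $\gamma$-invariant
unital $*$-subalgebra into $\F$ such that $\theta\gamma=-\gamma\theta$ and
$\theta(AB)=\theta(A)B+\gamma(A)\theta(B)$. Its conjugate is
$\theta^*(A)=-\theta(\gamma(A^*))^*$. Closability always refers to the
restriction to $\core$ and to the norm of $\F$. A \emph{$C^*$-dynamics} is a
strongly continuous one-parameter group $\alpha$ of $*$-automorphisms. We say
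that $d$ generates $\alpha$ if $id$ is its infinitesimal generator.

\subsection{Supersymmetric states}

For a superderivation $\theta:\core\to\F$ define
\begin{equation}
\mu(\theta)=\inf_{\omega}\ \sup\{|\omega(\theta A)|:A\in\core,\ \|A\|\le1\}
\in[0,\infty],
\end{equation}
where $\omega$ runs over the states of $\F$. The infimum is attained, by
weak-$*$ compactness and lower semicontinuity. As in \cite{M1}, supersymmetry is
\emph{unbroken} if some state satisfies $\omega\circ\theta=0$, that is, if
$\mu(\theta)=0$. Such a state also satisfies $\omega\circ\theta^*=0$.

\begin{lem}\label{lem:mu}
\begin{enumerate}
\item[(a)] If $0<\lambda<\mu(\theta)$, there is an odd $A\in\core$ with
$\|A\|\le1/\lambda$ and $\re\theta(A)\ge1$.
\item[(b)] If $\mu(\theta)<\infty$, then $\theta$ is closable.
\item[(c)] If the closure of the graph of $\theta$ contains $(0,1)$, then it is
all of $\F\oplus\F$.
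\end{enumerate}
\end{lem}

\begin{proof}
(a) The function $\re\omega(\theta A)$ is affine in each variable and continuous
on the compact state space. The minimax theorem \cite{Fan} gives
$\mu(\theta)=\sup_{\|A\|\le1}\min_\omega\re\omega(\theta A)$. After rescaling we
get $A$ with the two inequalities. Its odd part also satisfies them, because
$\theta(A-\gamma A)=\theta A+\gamma(\theta A)$.

(b) Let $\omega\circ\theta$ be bounded, and let $A_n\to0$, $\theta A_n\to B$. For
local $C,D$ we have $CA_nD\to0$ and $\theta(CA_nD)\to\gamma(C)BD$. Hence
$\omega(\gamma(C)BD)=0$, so $B$ vanishes in the GNS representation of $\omega$.
Since $\F$ is simple, $B=0$.

(c) If $A_n\to0$ and $\theta A_n\to1$, then $(A_nD,\theta(A_nD))\to(0,D)$ for
every local $D$. The claim follows because $\core$ is dense.
\end{proof}

\section{Overview}\label{sec:overview}

This section is only a guide and is not used in the proofs.

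Consider a charge $\Psi(X)$ with $|X|=N$. In the Hamiltonian it is multiplied by
the sum of all charges that meet $X$. The triangle inequality bounds this sum by
a multiple of $N$, but distant charges anticommute, and the true bound is
$N^{1/2}$. A further factor $N$ counts the sites through which the resulting term
can be influenced. This explains the exponent $3/2$.

Now write $w(s)=s^{3/2}/g(s)$ and keep only the charges with $|X|\le2^j$. The
truncated dynamics preserves the regularity of an observable, up to a constant
factor, for a time of order $1/g(2^j)$. We run it for that time and then pass to
the next truncation. The errors are summable, and all times are reached precisely
when $\sum_j1/g(2^j)=\infty$. This is \eqref{eq:osgood}. Truncation destroys
nilpotency, so we must also estimate how far the truncated superderivation is
from being conserved. When the sum converges, we build a model in which a signal
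arrives from infinity in finite time.

\section{Supersymmetric fermion lattice systems}\label{sec:main}

\subsection{An algebra of regular observables}

Let $\mathcal M_x=\{a_x+a_x^*,\ i(a_x-a_x^*)\}$ be the pair of Majorana operators
at $x$. For $Z\in\F$ put
\[
\partial_x(Z)=\sum_{m\in\mathcal M_x}\|[m,Z]_\gamma\|,\qquad
\partial_X(Z)=\sum_{x\in X}\partial_x(Z),\qquad
\tn Z=\sum_{x\in\Znu}\partial_x(Z).
\]
Note that $\partial_x(Z)\le4\|Z\|$. Let $\D=\{Z\in\F:\tn Z<\infty\}$, with the
norm $\|Z\|+\tn Z$.

\begin{lem}\label{lem:D}
\begin{enumerate}
\item[(a)] If $B\in\F(X)$ is homogeneous and $Z\in\F$, then
$\|[B,Z]_\gamma\|\le\|B\|\,\partial_X(Z)$.
\item[(b)] For $c\ge0$ and $0\le f\in\ell^1(\Znu)$, the set
$\mathcal C(c,f)=\{Z:\|Z\|\le c,\ \partial_x(Z)\le f_x\text{ for all }x\}$ is
compact in $\D$. On it the topologies of $\D$ and $\F$ agree.
\item[(c)] $\D$ is a $\gamma$-invariant Banach $*$-algebra in which $\core$ is
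dense. If $Z\in\D$ is invertible in $\F$, then $Z^{-1}\in\D$.
\end{enumerate}
\end{lem}

\begin{proof}
For a Majorana operator $m$ put $E_m(Z)=\frac12(Z+m\gamma(Z)m)$. This contraction
kills the Majorana monomials containing $m$ and fixes the others. The $E_m$
commute, and $Z-E_mZ=\frac12m[m,Z]_\gamma$. Let $E_X$ be the product of the $E_m$
over the sites of $X$. Then $\|Z-E_XZ\|\le\frac12\partial_X(Z)$ and
$[B,E_XZ]_\gamma=0$, which gives (a).

As $X$ increases to the complement of $\Lambda$, the maps $E_X$ converge strongly
to a contractive projection $\Pi_\Lambda$ onto $\F(\Lambda)$. It satisfies
\[
\|Z-\Pi_\Lambda Z\|\le\tfrac12\sum_{x\notin\Lambda}\partial_x(Z),
\qquad \partial_x(\Pi_\Lambda Z)\le\partial_x(Z).
\]
So the closed set $\mathcal C(c,f)$ is totally bounded in $\F$. On this set norm
convergence implies convergence in $\D$, by dominated convergence. This proves
(b), and shows that $\Pi_\Lambda Z\to Z$ in $\D$ for $Z\in\D$.

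Each $\partial_x$ is a continuous seminorm on $\F$, invariant under $*$ and
$\gamma$. The rest of (c) follows from this and from the graded Leibniz rule,
which gives $\tn{ZZ'}\le\tn Z\|Z'\|+\|Z\|\tn{Z'}$ and
$\tn{Z^{-1}}\le\|Z^{-1}\|^2\tn Z$.
\end{proof}

\subsection{Superderivations made by long-range charges}

\begin{defn}\label{def:weight}
An \emph{assignment} $\Phi$ gives an odd element $\Phi(X)\in\F(X)$ for each $X$.
Put
\[
\|\Phi\|_w=\sup_x\sum_{X\ni x}w(|X|)\,\|\Phi(X)\|,
\]
and write $\|\Phi\|_p$ when $w(s)=s^p$. A weight $w:[1,\infty)\to[1,\infty)$ is
\emph{admissible} if $w(1)=1$, $w(s)/s$ is nondecreasing, and $w(s)/s^{3/2}$ is
nonincreasing.
\end{defn}

\emph{All assignments below satisfy $\|\Phi\|_1<\infty$.} The bounded finite-range
assignments of \cite{M1} have $\|\Phi\|_p<\infty$ for every $p$. We write
$\Phi^*(X)=\Phi(X)^*$. An assignment is \emph{finite} if it has finitely many
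nonzero terms, and then $Q_\Phi=\sum_X\Phi(X)$ and $H_\Phi=\{Q_\Phi,Q_\Phi^*\}$.
The finite assignment $\Phi_\Lambda$ keeps the terms with $X\subset\Lambda$.
Limits in $\Lambda$ are taken along any increasing sequence that exhausts $\Znu$.

We say that $\Phi_n\to\Phi$ \emph{dominatedly} if $\Phi_n(X)\to\Phi(X)$ for each
$X$ and $\|\Phi_n(X)\|\le\phi(X)$ for a function $\phi$ with
$\sup_x\sum_{X\ni x}|X|\phi(X)<\infty$. For example, $\Phi_\Lambda\to\Phi$
dominatedly.

Put $T_X^\Phi=\sum_{\meets YX}\Phi(Y)$. Since
$\|T\|^2\le\|\{T,T^*\}\|$ and disjoint charges anticommute,
\[
\|T_X^\Phi\|^2\le2\sum_{\meets YX}\|\Phi(Y)\|\sum_{\meets{Y'}Y}\|\Phi(Y')\|
\le2|X|\,\|\Phi\|_1^2 .
\]
We use this in the form
\begin{equation}\label{eq:sqrt}
\|T_X^\Phi\|\le2\|\Phi\|_1|X|^{1/2}.
\end{equation}
For $A\in\D$ define
\begin{align*}
\delta_\Phi(A)&=\sum_X[\Phi(X),A]_\gamma,\\
\Delta_{\Phi_1,\Phi_2}(A)&=\sum_X\bigl[T_X^{\Phi_1},[\Phi_2(X),A]_\gamma\bigr]_\gamma,\\
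\Xi_{\Phi_1,\Phi_2,\Phi_3}(A)&=\sum_X
\Bigl[\,\bigl[T_X^{\Phi_1},\{\Phi_2(X),T_X^{\Phi_3}\}\bigr],A\Bigr]_\gamma .
\end{align*}

\begin{lem}\label{lem:multi}
These series converge absolutely. With $M_l=\|\Phi_l\|_1$,
\begin{gather*}
\|\delta_\Phi A\|\le\|\Phi\|_0\tn A,\qquad
\|\Delta_{\Phi_1,\Phi_2}A\|\le4M_1M_2\tn A,\\
\|\Xi_{\Phi_1,\Phi_2,\Phi_3}A\|\le32M_1M_2M_3\tn A .
\end{gather*}
If the assignments converge dominatedly, the three maps $\D\to\F$ converge
strongly, and hence uniformly on compact subsets of $\D$. For $A\in\core$ we have
$\delta_\Phi A\in\D$, and $\delta_{\Phi_n}A\to\delta_\Phi A$ in $\D$ whenever
$\Phi_n\to\Phi$ dominatedly.
\end{lem}

\begin{proof}
The first two bounds follow from Lemma~\ref{lem:D}(a) and \eqref{eq:sqrt}. For
the third, note that odd $S_1,S_2,S_3$ satisfy
\[
[S_1S_2S_3,A]_\gamma=[S_1,A]_\gamma S_2S_3+S_1[S_2,\gamma(A)]_\gamma S_3
+S_1S_2[S_3,A]_\gamma .
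\]
Write $\phi_l(X)=\|\Phi_l(X)\|$. The term of $\Xi$ indexed by $X$ contains four
such products, so its norm is at most
\[
16M_1M_3|X|\phi_2(X)\partial_X(A)
+8|X|^{1/2}\phi_2(X)\sum_{\meets YX}\bigl(M_3\phi_1(Y)+M_1\phi_3(Y)\bigr)\partial_Y(A).
\]
Now use $\sum_{X:\,\meets XY}|X|^{1/2}\phi_2(X)\le M_2|Y|$ and
$\sum_Y|Y|\phi_l(Y)\partial_Y(A)\le M_l\tn A$.

The same estimates, with the dominating functions in place of $\phi_l$, give the
convergence statement by dominated convergence. Finally, let $A\in\F(I)$ with $I$
finite. Only sets $X$ meeting $I$ contribute to $\delta_\Phi A$, and
$\tn{[\Phi(X),A]_\gamma}\le8(|X|+|I|)\|\Phi(X)\|\|A\|$. This is summable over
those $X$, which proves the last claim.
\end{proof}

Thus $\delta_\Phi$ is a superderivation on $\D$, with conjugate $\delta_{\Phi^*}$,
and a product of two such maps is defined on $\core$. Since $\core$ is dense in
$\D$, the graph of $\delta_\Phi$ over $\D$ and its graph over $\core$ have the
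same closure in $\F\oplus\F$. The same holds for the other two maps.

\subsection{The supersymmetry formula}

The graded Jacobi identity gives
\[
[\Phi_1(Y),[\Phi_2(X),A]_\gamma]_\gamma+[\Phi_2(X),[\Phi_1(Y),A]_\gamma]_\gamma
=[\{\Phi_1(Y),\Phi_2(X)\},A],
\]
which vanishes if $X$ and $Y$ are disjoint. Therefore
\begin{equation}\label{eq:bracket}
\delta_{\Phi_1}\delta_{\Phi_2}+\delta_{\Phi_2}\delta_{\Phi_1}
=\Delta_{\Phi_1,\Phi_2}+\Delta_{\Phi_2,\Phi_1}\quad\text{on }\core,
\end{equation}
first for finite assignments and then for all assignments by
Lemma~\ref{lem:multi}. Define
\[
d_\Phi=\Delta_{\Phi,\Phi^*}+\Delta_{\Phi^*,\Phi}\quad\text{on }\D .
\]
On $\core$ this is $\delta_\Phi\delta_\Phi^*+\delta_\Phi^*\delta_\Phi$. For finite
$\Phi$ it is $[H_\Phi,\cdot\,]$.

We call $\Psi$ \emph{nilpotent} if $\delta_\Psi^2=0$ on $\core$. Then $\Psi^*$ is
nilpotent too. For such $\Psi$ we abbreviate $\delta=\delta_\Psi$ and $d=d_\Psi$,
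and put
\[
\dsf=\delta+\delta^*,\qquad\dss=i(\delta-\delta^*).
\]
On $\core$ we have $\dsf^2=\dss^2=d$.

\begin{lem}\label{lem:xi}
If $\Phi$ is finite, then
$\delta_\Phi d_\Phi-d_\Phi\delta_\Phi=\Xi_{\Phi,\Phi,\Phi^*}$. If $\Psi$ is
nilpotent, then $\Xi_{\Psi,\Psi,\Phi}=0$ for every assignment $\Phi$.
\end{lem}

\begin{proof}
Let $\Phi_3$ be finite. Then
$\{\Phi(X),T_X^{\Phi_3}\}=\{\Phi(X),Q_{\Phi_3}\}$, so \eqref{eq:bracket} gives
\[
\Xi_{\Phi,\Phi,\Phi_3}(A)=[\Delta_{\Phi,\Phi}(Q_{\Phi_3}),A]_\gamma
=[\delta_\Phi^2(Q_{\Phi_3}),A]_\gamma .
\]
For finite $\Phi$ we have
$\delta_\Phi^2(Q_\Phi^*)=[Q_\Phi^2,Q_\Phi^*]=[Q_\Phi,H_\Phi]$, which proves the
first claim. The second follows for finite $\Phi$ from the same formula, and for
general $\Phi$ by approximation.
\end{proof}

\subsection{Supersymmetric $C^*$-dynamics}

\subsubsection{The exponent $3/2$}

The next proposition does not assume nilpotency, because we shall apply it to
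truncations.

\begin{prop}\label{prop:lip}
Let $\|\Phi\|_{3/2}<\infty$. The groups
$\alpha_t^\Lambda=\Ad\exp(itH_{\Phi_\Lambda})$ converge strongly to a
$C^*$-dynamics $\alpha^\Phi$ which commutes with $\gamma$ and preserves $\D$. For
$A\in\D$ the orbit $t\mapsto\alpha^\Phi_tA$ is continuous in $\D$ and
differentiable in $\F$, and
\begin{gather}
\tfrac{d}{dt}\alpha^\Phi_tA=id_\Phi\alpha^\Phi_tA,\qquad
\tn{\alpha_t^\Phi A}\le\exp\bigl(48\|\Phi\|_1\|\Phi\|_{3/2}|t|\bigr)\tn A,
\label{eq:growth}\\
\delta_\Phi\alpha^\Phi_tA-\alpha^\Phi_t\delta_\Phi A
=i\int_0^t\alpha^\Phi_{t-s}\,\Xi_{\Phi,\Phi,\Phi^*}\,\alpha^\Phi_sA\,ds .
\label{eq:duhamel}
\end{gather}
\end{prop}

\begin{proof}
Write $M=\|\Phi\|_1$, $\phi(X)=\|\Phi(X)\|$ and $d_\Lambda=d_{\Phi_\Lambda}$. For
$m\in\mathcal M_x$,
\[
d_\Lambda(m)=\sum_{X\ni x}\bigl([T_X,B_X^*]+[T_X^*,B_X]\bigr),\qquad
T_X=T_X^{\Phi_\Lambda},\quad B_X=\{\Phi_\Lambda(X),m\}.
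\]
Here $B_X\in\F(X)$ is even and $\|B_X\|\le2\phi(X)$. For odd $T$ and even $B$ the
Leibniz rule gives
\[
\|[[T,B],Z]_\gamma\|\le2\|T\|\,\|[B,Z]\|+2\|B\|\,\|[T,Z]_\gamma\|.
\]
With Lemma~\ref{lem:D}(a) and \eqref{eq:sqrt} we obtain
$\sum_{m\in\mathcal M_x}\|[d_\Lambda m,Z]_\gamma\|\le\sum_yN_{xy}\partial_y(Z)$,
where
\[
N_{xy}=32M\sum_{X\ni x,y}|X|^{1/2}\phi(X)
+16\sum_{\substack{X\ni x,\ Y\ni y\\ \meets XY}}\phi(X)\phi(Y).
\]
This matrix is symmetric and independent of $\Lambda$. Its row sums are at most
$48M\|\Phi\|_{3/2}$, so this number bounds its norm on $\ell^1$ and on
$\ell^\infty$.

Let $A\in\D$ and
$f_x(t)=\partial_x(\alpha_t^\Lambda A)
=\sum_{m\in\mathcal M_x}\|[\alpha^\Lambda_{-t}(m),A]_\gamma\|$.
Differentiating $\alpha^\Lambda_{-t}(m)$ gives $f(t)\le f(0)+\int_0^tNf(s)\,ds$
for $t\ge0$, and likewise for $t\le0$. Iteration in $\ell^\infty$ yields
$f(t)\le e^{|t|N}f(0)$ componentwise. Hence, for $|t|\le T$, all the
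$\alpha_t^\Lambda A$ lie in the compact set
$\mathcal C=\mathcal C(\|A\|,e^{TN}f(0))$. By Duhamel's formula and
Lemma~\ref{lem:multi},
\[
\|\alpha_t^\Lambda A-\alpha_t^{\Lambda'}A\|
\le T\sup_{Z\in\mathcal C}\|(d_\Lambda-d_{\Lambda'})Z\|\longrightarrow0 .
\]
So the groups converge strongly, uniformly on compact time intervals, to a
$C^*$-dynamics. The bound in \eqref{eq:growth} passes to the limit. By
Lemma~\ref{lem:D}(b), the convergence $\alpha_t^\Lambda A\to\alpha_t^\Phi A$ and
the continuity in $t$ hold in $\D$.

The integrated differential equation holds for $\Phi_\Lambda$. So does
\eqref{eq:duhamel}, by Lemma~\ref{lem:xi}. Both pass to the limit, because the
maps of Lemma~\ref{lem:multi} converge uniformly on $\mathcal C$.
\end{proof}

\subsubsection{Time evolution up to the threshold}

For an admissible weight put $g(s)=s^{3/2}/w(s)$ and $g_j=g(2^j)$. The function
$g$ is nondecreasing, so \eqref{eq:osgood} is equivalent to
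$\sum_j1/g_j=\infty$.

\begin{prop}\label{prop:osgood}
Let $w$ be admissible and satisfy \eqref{eq:osgood}. Let $\Psi$ be nilpotent with
$\|\Psi\|_w<\infty$. Then the closure of $d|_{\core}$ generates a $C^*$-dynamics
$\alpha$, which is the strong limit of $\Ad\exp(itH_{\Psi_\Lambda})$.

Moreover, there are $*$-automorphisms $\beta_t^k$ $(k\in\mathbb N,\ t\in\R)$
commuting with $\gamma$ and preserving $\D$, with $t\mapsto\beta_t^kA$ continuous
in $\D$ for $A\in\D$, such that
\begin{equation}\label{eq:approx}
\|\beta_t^kA-\alpha_tA\|+\|\theta\beta_t^kA-\beta_t^k\theta A\|
\le C\,2^{-k/2}\tn A
\end{equation}
for $A\in\D$ and $\theta\in\{\delta,\delta^*,\dsf,\dss\}$. The constant $C$
depends only on $\|\Psi\|_w$.
\end{prop}

\begin{proof}
We may assume $W=\|\Psi\|_w>0$. Constants $C$ depend only on $W$. Let
$\Psi^{(j)}$ keep the terms with $|X|\le2^j$, and let $\delta^{(j)}$, $d^{(j)}$,
$\alpha^{(j)}$ be the associated maps. Admissibility gives
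\[
\|\Psi^{(j)}\|_{3/2}\le Wg_j,\qquad
\|\Psi-\Psi^{(j)}\|_1\le W2^{-j/2}g_j,\qquad
\|\Psi-\Psi^{(j)}\|_0\le W2^{-j}.
\]
Put $\Xi^{(j)}=\Xi_{\Psi^{(j)},\Psi^{(j)},\Psi^{(j)*}}$. By Lemma~\ref{lem:xi} we
may subtract $\Xi_{\Psi,\Psi,\Psi^{(j)*}}=0$ from it. Multilinearity and
Lemma~\ref{lem:multi} then give, for $Z\in\D$,
\begin{equation}\label{eq:errors}
\|(d-d^{(j)})Z\|+\|\Xi^{(j)}Z\|\le C2^{-j/2}g_j\tn Z,\qquad
\|(\delta-\delta^{(j)})Z\|\le C2^{-j}\tn Z .
\end{equation}

\emph{The approximating evolution.}
Define $\tau_j$ by $\exp(48W^2g_j\tau_j)=2^{1/4}$. Then $\sum_j\tau_j=\infty$.
Fix $k$, put $t_k=0$ and $t_{j+1}=t_j+\tau_j$, and define
\[
\beta_t^k=\alpha^{(j)}_{t-t_j}\,\alpha^{(j-1)}_{\tau_{j-1}}\cdots\alpha^{(k)}_{\tau_k}
\qquad(t_j\le t\le t_{j+1},\ j\ge k).
\]
This covers all $t\ge0$. For negative $t$, reverse the signs of all times; the
estimates below are unchanged. On the $j$th interval \eqref{eq:growth} gives
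\begin{equation}\label{eq:lipk}
\tn{\beta_t^kA}\le2^{(j-k+1)/4}\tn A,\qquad
\tfrac d{dt}\beta_t^kA=id^{(j)}\beta_t^kA .
\end{equation}
Since $g_j\tau_j$ is constant, \eqref{eq:errors} implies
\begin{equation}\label{eq:defect}
\int_0^\infty\bigl\|\bigl(\tfrac d{dt}-id\bigr)\beta_t^kA\bigr\|\,dt
\le C\sum_{j\ge k}2^{-j/2}2^{(j-k)/4}\tn A\le C2^{-k/2}\tn A .
\end{equation}

\emph{Generation.}
Let $R=\int_0^Te^{-t}\beta_t^kA\,dt\in\D$. Integration by parts and
\eqref{eq:defect} give
\[
\|(1-id)R-A\|\le e^{-T}\|A\|+C2^{-k/2}\tn A .
\]
As $\core$ is dense in $\D$, the space $(1-id)\core$ is dense in $\F$. Using
negative times, so is $(1+id)\core$.

We apply the Trotter--Kato theorem in the following form
\cite[Theorem III.4.9]{EN}. Suppose that generators of contraction semigroups
converge pointwise on a dense subspace to an operator $L$, and that $1-L$ maps
this subspace onto a dense set. Then $\overline L$ generates a contraction
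semigroup, which is the strong limit of the given ones, uniformly on compact time
intervals. Applied to $\pm id_{\Psi_\Lambda}$, this proves the first assertion.

The domain of the generator contains $\D$. We can therefore differentiate
$\alpha_{t-s}\beta_s^kA$ in $s$, and \eqref{eq:defect} bounds the first term of
\eqref{eq:approx}.

\emph{Commutation.}
For $Z\in\D$ and $0\le s\le\tau_j$, equations \eqref{eq:growth},
\eqref{eq:duhamel} and \eqref{eq:errors} give
\[
\|\delta\alpha_s^{(j)}Z-\alpha_s^{(j)}\delta Z\|
\le C\bigl(2^{-j}+\tau_j2^{-j/2}g_j\bigr)\tn Z\le C2^{-j/2}\tn Z .
\]
Move $\delta$ through the factors of $\beta_t^k$ one at a time. Each factor is
isometric, so by \eqref{eq:lipk} the total error is bounded by the sum in
\eqref{eq:defect}. This proves \eqref{eq:approx} for $\theta=\delta$. Replacing
$\Psi$ by $\Psi^*$ does not change $\beta_t^k$, and gives the estimate for
$\delta^*$. The other two cases follow by linearity.
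\end{proof}

\subsection{Closability of the superderivations}

If $\re P\ge1$, then $P$ is invertible and $\|P^{-1}\|\le1$. We use this fact in
the next two proofs.

\begin{prop}\label{prop:dual}
For every nilpotent $\Psi$,
\begin{equation}\label{eq:dual}
\mu(\delta)=\sup\{\|G\|^{-1}:G\in\D,\ \delta(G)=1\},
\end{equation}
where the supremum of the empty set is $0$. In particular, supersymmetry is
broken if and only if $\delta(G)=1$ has a solution. If $\Psi$ has finite range,
one may restrict $G$ to $\core$.
\end{prop}

\begin{proof}
If $\delta(G)=1$, then $\omega(\delta G)=1$ for every state. Approximating $G$ in
$\D$ by local elements gives $\mu(\delta)\|G\|\ge1$.

Conversely, let $0<\lambda<\mu(\delta)$ and take $A$ from Lemma~\ref{lem:mu}(a).
The even element $P=\delta(A)\in\D$ satisfies $\re P\ge1$ and $\delta(P)=0$.
Hence $P^{-1}\in\D$ and $\delta(P^{-1})=0$. So $G=AP^{-1}$ satisfies
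$\delta(G)=1$ and $\|G\|\le1/\lambda$. In the finite-range case $P$ is local, and
so is $G$.
\end{proof}

\begin{prop}\label{prop:closable}
Under the hypotheses of Proposition~\ref{prop:osgood}, let
$\theta\in\{\delta,\delta^*,\dsf,\dss\}$. Then $\theta$ is closable if and only if
$\mu(\theta)<\infty$. Otherwise its graph is dense in $\F\oplus\F$. For
$\theta=\delta,\delta^*$ this holds for every nilpotent $\Psi$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:mu} it suffices to show that $(0,1)$ lies in the closure of the
graph when $\mu(\theta)=\infty$. For $\delta$ and $\delta^*$ this follows from
\eqref{eq:dual}.

Let $\theta=\ds$ be one of $\dsf,\dss$, and let $\varepsilon>0$. Choose an odd
local $A$ with $\|A\|\le\varepsilon$ and $\re\ds(A)\ge1$. Put
\[
A_k=\int_0^1\beta_t^k(A)\,dt,\qquad P_k=\int_0^1\beta_t^k(\ds A)\,dt .
\]
Both lie in $\D$. The first is odd with $\|A_k\|\le\varepsilon$, and the second is
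even with $\re P_k\ge1$. Apply \eqref{eq:approx} to $A$ and to $\ds A$, and use
$\ds^2A=dA$. As $k\to\infty$ we get
\[
\ds(A_k)-P_k\to0,\qquad
\ds(P_k)\to\int_0^1\alpha_t(dA)\,dt=-i(\alpha_1A-A).
\]
The element $G_k=A_kP_k^{-1}\in\D$ has norm at most $\varepsilon$, and
\[
\ds(G_k)=\ds(A_k)P_k^{-1}+A_kP_k^{-1}\ds(P_k)P_k^{-1}.
\]
Hence $\limsup_k\|\ds(G_k)-1\|\le2\varepsilon^2$. Let $\varepsilon\to0$.
\end{proof}

Call $\Psi$ \emph{periodic} if it is covariant under the translations in a
subgroup of $\Znu$ of finite index.

\begin{prop}\label{prop:periodic}
For a periodic nilpotent $\Psi$ the following are equivalent:
\begin{enumerate}
\item[(i)] supersymmetry is unbroken;
\item[(ii)] $\delta$ is closable;
\item[(iii)] $\delta(G)=1$ has no solution in $\D$;
\item[(iv)] $|\Lambda|^{-1}\min\spec H_{\Psi_\Lambda}\to0$ along increasing cubes.
\end{enumerate}
If they fail, the lower limit in {\rm(iv)} is positive.
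\end{prop}

\begin{proof}
We already know that (i)$\Leftrightarrow$(iii) and (i)$\Rightarrow$(ii). Write
$Q=Q_{\Psi_\Lambda}$ and $H=\{Q,Q^*\}$. For $Z\in\F(\Lambda)$,
\begin{equation}\label{eq:boundary}
\|\delta Z-[Q,Z]_\gamma\|\le e_\Lambda\max_x\partial_x(Z),\qquad
e_\Lambda=\sum_{x\in\Lambda}\ \sum_{X\ni x,\,X\not\subset\Lambda}\|\Psi(X)\|.
\end{equation}
By periodicity, $e_\Lambda=o(|\Lambda|)$ along cubes. If $\omega\circ\delta=0$,
take $Z=Q^*$. Then $0\le\omega(H)\le4\|\Psi\|_0e_\Lambda$, which proves (iv).

Suppose that (i) fails. Choose an odd local $A$ with $\re\delta(A)\ge1$. For some
$c>0$, every large cube contains $n\ge c|\Lambda|$ period translates of $A$ with
disjoint supports. Their sum $S$ satisfies
\[
\re\delta(S)\ge n,\qquad\|S\|^2\le\|\{S,S^*\}\|\le2n\|A\|^2,\qquad
\partial_x(S)\le4\|A\|.
\]
The first two inequalities give $\mu(\delta)=\infty$, so (ii) fails by
Proposition~\ref{prop:closable}. For large $\Lambda$ and any state $\omega$,
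\eqref{eq:boundary} and the Schwarz inequality give
\[
n/2\le|\omega(\{Q,S\})|\le\|S\|\sqrt{2\omega(H)} .
\]
Thus $\omega(H)\ge c|\Lambda|/(16\|A\|^2)$.
\end{proof}

In particular, for periodic models the definition of supersymmetry breaking by
invariant states \cite{M1} agrees with the definition by energy density
\cite{SKN}.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $w$ be an admissible weight.

\smallskip\noindent
{\rm(A)} Suppose that $\int_1^\infty w(s)s^{-5/2}ds=\infty$. Let $\Psi$ be
nilpotent with $\|\Psi\|_w<\infty$, and let $\theta$ be any of
$\delta,\delta^*,\dsf,\dss$.
\begin{enumerate}
\item[(i)] The closure of $(\delta\delta^*+\delta^*\delta)|_{\core}$ generates a
$C^*$-dynamics $\alpha$. It is the strong limit of the finite-volume dynamics.
\item[(ii)] The superderivation $\theta$ is closable if and only if
$\mu(\theta)<\infty$. In that case $\alpha_t$ preserves the domain of
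$\overline\theta$, and $\overline\theta\alpha_t=\alpha_t\overline\theta$ for all
$t\in\R$. If supersymmetry is unbroken, all four superderivations are closable.
\item[(iii)] If $\|\Psi\|_{3/2}<\infty$, then $\alpha_t(\D)=\D$ and
$\theta\alpha_t=\alpha_t\theta$ on $\D$ for all $t\in\R$, whether or not
supersymmetry is broken and whether or not $\theta$ is closable.
\end{enumerate}
{\rm(B)} Suppose that $\int_1^\infty w(s)s^{-5/2}ds<\infty$. Then there is a
nilpotent $\Psi$ with $\|\Psi\|_w<\infty$ and unbroken supersymmetry such that no
extension of $(\delta\delta^*+\delta^*\delta)|_{\core}$ generates a
$C^*$-dynamics.
\end{thm}

\begin{proof}
Part (i) is in Proposition~\ref{prop:osgood}, and the criterion in (ii) is
Proposition~\ref{prop:closable}. A state annihilating the range of $\delta$ does
so for all four superderivations, which gives the last sentence of (ii). By
\eqref{eq:approx}, $\beta_t^k\to\alpha_t$ strongly on $\F$, and for $A\in\core$
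\[
(\beta_t^kA,\ \theta\beta_t^kA)\longrightarrow(\alpha_tA,\ \alpha_t\theta A).
\]
So the closure of the graph of $\theta$ is invariant under
$\alpha_t\oplus\alpha_t$ for all $t$. This proves (ii). For (iii), apply
Proposition~\ref{prop:lip} to $\Psi$ and to $\Psi^*$. The right side of
\eqref{eq:duhamel} vanishes by Lemma~\ref{lem:xi}. Part (B) is proved in
Sect.~\ref{sec:counter}.
\end{proof}

For example, $w(s)=s^{3/2}/(1+\frac12\log s)$ falls under (A), while
$w(s)=s^{3/2}/(1+\frac14\log s)^2$ falls under (B). The second weight gives a
single model without dynamics that has $\|\Psi\|_p<\infty$ for all $p<3/2$.

\section{Examples}\label{sec:examples}

\subsection{Closable and non-closable models}

Let $\Psi(\{x\})=\lambda_xa_x$ with $\lambda$ bounded and nonzero, and let all
other terms vanish. The element
$G=\sum_{x\in\Lambda}\overline{\lambda_x}a_x^*/\sum_{x\in\Lambda}|\lambda_x|^2$
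solves $\delta(G)=1$, so \eqref{eq:dual} gives
$\mu(\delta)\ge\|\lambda\|_{\ell^2}$. The Fock state gives the reverse
inequality. Thus $\delta$ is closable exactly when $\lambda\in\ell^2$, and
periodicity cannot be dropped from Proposition~\ref{prop:periodic}. The case
$\lambda\equiv1$ is the trivial model of \cite[Sect.~5]{M1}, which is therefore
already a counterexample to the conjecture.

The extended Nicolai model breaks supersymmetry for every nonzero value of its
coupling \cite{SKN,M2}. Its superderivation thus has a dense graph, and yet it
commutes with the dynamics on $\D$ by Theorem~\ref{thm:main}(A)(iii).

\subsection{A model without time evolution}\label{sec:counter}

We prove Theorem~\ref{thm:main}(B). Three familiar devices enter. We deform a
nilpotent supercharge by conjugation, as in \cite{Wit}. We represent one operator
many times on disjoint supports, as in the Bacon--Shor code \cite{Bac}. Finally,
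we use an indeterminate Jacobi matrix, whose even and odd truncations have
different limits; see \cite{Akh}.

Assume that $\sum_n1/g_n<\infty$. For $n\ge1$ put
\[
u_n=\min\{g_n,2^{n/4}\}^{-1/2},\qquad b_n=\frac1{u_nu_{n+1}},\qquad
\kappa_n=4^{-n-1}b_n .
\]
Then $U=\sum_nu_n^2<\infty$. Admissibility gives $g_{n+1}\le\sqrt2\,g_n$, so
\begin{equation}\label{eq:b}
b_n\le2\min\{g_n,2^{n/4}\}.
\end{equation}

\subsubsection{The charges}

Take a graph whose vertices form levels $V_0,V_1,\dots$, with $|V_0|=2$ and
$|V_n|=2^n$ for $n\ge1$. Join every vertex of $V_n$ to every vertex of $V_{n+1}$.
Let $n(v)$ be the level of $v$. Each degree is even and at most $3\cdot2^{n(v)}$.

Give each edge its own lattice site, and choose one Majorana operator there. Let
$h_v$ be the product of these operators over the edges at $v$, with a phase that
makes it self-adjoint. The $h_v$ are even involutions. Two of them anticommute if
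their vertices are adjacent, and commute otherwise.

For each vertex $v$ of level $n\ge1$ take a set $S_v$ of $2^n$ further sites, and
a partner site $x'$ for each $x\in S_v$. All these sites are distinct; their
positions in $\Znu$ play no role. Put
\[
p_x=a_{x'}^*a_{x'},\qquad c_v=2^{-n/2}\sum_{x\in S_v}p_xa_x,\qquad
r_v=2^{-n}\sum_{x\in S_v}p_x,\qquad K_v=\kappa_nc_vc_v^*h_v .
\]
Then $c_v^2=0$, $\{c_v,c_v^*\}=r_v$ and $\|c_v\|\le1$. The projections $p_x$
commute with all these operators. Let $X_v$ consist of $S_v$, the partner sites,
and the sites of the edges at $v$. Then $K_v\in\F(X_v)$ and $|X_v|\le5\cdot2^n$.
Each site lies in at most two of the sets $X_v$. From now on, sums over vertices
omit level $0$. By \eqref{eq:b}, $\sigma=\sum_v\kappa_{n(v)}<\infty$.

Let $\Psi_0(\{x,x'\})=p_xa_x$ for $x\in\bigcup_vS_v$, with all other terms zero.
This assignment is nilpotent, and its superderivation is
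$\delta_0=\sum_v2^{n(v)/2}[c_v,\cdot\,]_\gamma$. Put
\[
B_v=-\delta_0(K_v)=2^{n/2}\kappa_nr_vc_vh_v\qquad(n=n(v)).
\]
For a sequence $\bv=(v_1,\dots,v_k)$ of vertices, $k\ge1$, put
\[
B_{\bv}=\frac1{k!}\,[K_{v_k},\dots[K_{v_2},B_{v_1}]\dots],\qquad
X_{\bv}=X_{v_1}\cup\dots\cup X_{v_k},
\]
and define
\begin{equation}
\Psi(X)=\Psi_0(X)+\sum_{\bv:\,X_{\bv}=X}B_{\bv}.
\end{equation}
We have
\begin{equation}\label{eq:Bv}
\|B_{\bv}\|\le\frac{2^k}{k!}\,2^{n(v_1)/2}\prod_{j=1}^k\kappa_{n(v_j)} .
\end{equation}
Moreover, $B_{\bv}=0$ unless each $v_j$, $j\ge2$, is equal or adjacent to an
earlier vertex. We keep only such sequences. The levels occurring in one of them
differ by less than $k$.

Fix a vertex $v$ of level $n$. If $\bv$ has length $k$ and contains $v$, then
$|X_{\bv}|\le5k2^{n+k}$, so $w(|X_{\bv}|)\le(5k2^k)^{3/2}w(2^n)$. With an
absolute constant $C$, \eqref{eq:Bv} gives
\[
\sum_{\bv\ni v}w(|X_{\bv}|)\|B_{\bv}\|
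\le w(2^n)2^{n/2}\kappa_n\sum_{k\ge1}\frac{C^k}{k!}\,k\sigma^{k-1}.
\]
The prefactor equals $b_n/(4g_n)\le1/2$. Hence $\|\Psi\|_w<\infty$.

Let $\Psi_N$ be defined like $\Psi$, using only sequences in levels at most $N$.
The last estimate shows that $\Psi_N\to\Psi$ dominatedly. With
$K=\sum_{n(v)\le N}K_v$, the commutator expansion of $\Ad e^K$ gives
\[
\delta_{\Psi_N}=\Ad(e^K)\circ\delta_0\circ\Ad(e^{-K})\quad\text{on }\core .
\]
So $\Psi_N$ is nilpotent, and by Lemma~\ref{lem:multi} so is $\Psi$.

Each $B_{\bv}$ contains the commuting factor $r_{v_1}$, and each term of $\Psi_0$
contains a commuting factor $p_x$. The Fock state $\omega$ satisfies
$\omega(p_x)=0$. Hence $\omega(\Psi(X)A)=\omega(A\Psi(X))=0$ for all $A$, and
supersymmetry is unbroken.

\subsubsection{The Hamiltonian}

Let $B^{(N)}\in\core$ be the sum of the $B_{\bv}$ occurring in $\Psi_N$. On
$\core$,
\[
d_{\Psi_N}=\Bigl[\,\sum_xp_x+\delta_0^*(B^{(N)})+\delta_0^*(B^{(N)})^*
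+\{B^{(N)},B^{(N)*}\},\ \cdot\,\Bigr].
\]
By \eqref{eq:b} and \eqref{eq:Bv},
$\sum_{\bv}\|B_{\bv}\|\le C\sum_n2^{3n/2}\kappa_n<\infty$. So $B^{(N)}$ converges
in norm. Sequences of length one contribute
$\delta_0^*(B_v)=2^n\kappa_nr_v^2h_v$. For length $k\ge2$ we use
\[
\|\delta_0^*(B_{\bv})\|\le2k\,2^{(n(v_1)+k)/2}\|B_{\bv}\|,\qquad
|n(v_2)-n(v_1)|\le1 .
\]
Summing first over $v_3,\dots,v_k$ and over $k$, we get
\[
\sum_{k\ge2}\ \sum_{\bv=(v_1,\dots,v_k)}\|\delta_0^*(B_{\bv})\|
\le C\sum_n4^n\kappa_n\sum_{|l-n|\le1}2^l\kappa_l\le C\sum_n2^{-n/2}<\infty .
\]
Letting $N\to\infty$, we conclude that $d=d_{\mathrm c}+[R,\cdot\,]$ on $\core$,
where $R=R^*\in\F$ and
\begin{equation}\label{eq:chain}
d_{\mathrm c}(A)=\sum_x[p_x,A]+\sum_{n\ge1}\frac{b_n}{2^{n+1}}
\sum_{v\in V_n}[r_v^2h_v,A].
\end{equation}
A bounded inner $*$-derivation added to the generator of a $C^*$-dynamics gives
another such generator \cite[Proposition 5.4.1]{BR}. It therefore suffices to
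show that no extension of $d_{\mathrm c}$ generates a $C^*$-dynamics.

\subsubsection{Non-existence of the dynamics}

Choose a vertex $o_n\in V_n$ for each $n\ge0$. For $n\ge1$ and $v\in V_n$ put
$s_v=h_vh_{o_n}$. Since $v$ and $o_n$ have the same neighbours, $s_v$ commutes
with every $h_{v'}$. Let $\Sigma$ be the family consisting of the $s_v$ with
$v\ne o_{n(v)}$ and the $2p_x-1$. Its members are commuting self-adjoint Majorana
monomials, up to phases. No product of a nonempty finite subfamily is a scalar,
because every nonempty finite set of vertices has an edge leaving it.

Hence, for $N\ge2$, there is a nonzero local joint spectral projection $P_N$
specified by the following conditions:
\begin{itemize}
\item $p_x=1$ for $x\in S_v$ with $n(v)\le N$;
\item $s_v=1$ for $1\le n(v)<N$;
\item $s_v=-1$ on a chosen half of $V_N$ not containing $o_N$, and $s_v=1$ on the
other half.
\end{itemize}
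Let $\operatorname{tr}$ be the tracial state, and put
$\omega_N(A)=\operatorname{tr}(AP_N)/\operatorname{tr}(P_N)$.

\emph{The states $\omega_N$ converge weak-$*$.} Indeed, they all vanish on a
Majorana monomial that is not proportional to a product of members of $\Sigma$.
On a fixed product of members of $\Sigma$ they equal $1$ for large $N$.

Define self-adjoint unitaries $\eta_1=h_{o_0}$ and $\eta_{k+1}=ih_{o_k}\eta_k$.
For $n(v)\ge1$, the operator $h_v$ anticommutes with $\eta_k$ if $n(v)$ is $k-1$
or $k$, and commutes with it otherwise. After multiplication by $P_N$, level $n$
of \eqref{eq:chain} becomes $\frac12b_nh_{o_n}$ for $n<N$, and becomes $0$ for
$n=N$. Therefore $d_{\mathrm c}(P_N)=0$ and
\begin{equation}\label{eq:jacobi}
id_{\mathrm c}(\eta_kP_N)=\sum_{l=1}^N(J_N)_{lk}\,\eta_lP_N\qquad(1\le k\le N).
\end{equation}
Here $J_N$ is the real antisymmetric matrix given by
$J_Ne_k=b_ke_{k+1}-b_{k-1}e_{k-1}$, where terms with $e_0$ or $e_{N+1}$ are
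omitted. Also $\omega_N(\eta_1\eta_l)=0$ for $l>1$, because $\eta_1$ and $\eta_l$
anticommute and commute with $P_N$.

Suppose that an extension of $d_{\mathrm c}$ generates a $C^*$-dynamics $\rho$.
Then $\rho_t(P_N)=P_N$, and \eqref{eq:jacobi} determines $\rho_t$ on the span of
the $\eta_kP_N$. It follows that
\[
\omega_N\bigl(\eta_1\rho_t(\eta_1)\bigr)=\langle e_1,e^{tJ_N}e_1\rangle .
\]
The left side converges as $N\to\infty$, for every $t$. By bounded convergence,
for each $T>0$ the numbers
\[
I_N=\Bigl\|\frac1T\int_0^Te^{tJ_N}e_1\,dt\Bigr\|^2
=\frac1{T^2}\int_0^T\!\!\int_0^T\langle e_1,e^{(t-s)J_N}e_1\rangle\,ds\,dt
\]
converge too.

Let $\xi_N=\sum u_ke_k$, summed over the $k\le N$ of the same parity as $N$. Then
$\|\xi_N\|^2\le U$. Since $J_N(u_ke_k)=e_{k+1}/u_{k+1}-e_{k-1}/u_{k-1}$, the sum
for $J_N\xi_N$ telescopes. For odd $N$ we get $J_N\xi_N=0$, and taking the scalar
product with $\xi_N$ gives $I_N\ge u_1^2/U$. For even $N$ we get
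$J_N\xi_N=-e_1/u_1$, so
\[
I_N=\frac{u_1^2}{T^2}\,\|(e^{TJ_N}-1)\xi_N\|^2\le\frac{4u_1^2U}{T^2}.
\]
For $T=3U$ these two bounds contradict the convergence of $I_N$. This completes
the proof of Theorem~\ref{thm:main}(B).\qed

\section{Abstraction}\label{sec:abs}

The axioms for supersymmetric $C^*$-dynamics proposed in \cite[Sect.~6]{M1}
include closability of the superderivations. By Proposition~\ref{prop:periodic},
this axiom excludes every periodic lattice model with broken supersymmetry.
Theorem~\ref{thm:main}(A)(iii) suggests a replacement. One asks for subalgebras
$\core\subset\D\subset\F$ such that $\D$ is a Banach $*$-algebra, $\core$ is dense
in $\D$, and the following hold:
\begin{itemize}
\item $\delta:\D\to\F$ is continuous, and $\delta(\core)\subset\D$;
\item $\delta^2=0$ on $\core$, and the closure of
$(\delta\delta^*+\delta^*\delta)|_{\core}$ generates $\alpha$;
\item $\alpha_t(\D)=\D$, and $\delta\alpha_t=\alpha_t\delta$ on $\D$.
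\end{itemize}
Every nilpotent assignment with $\|\Psi\|_{3/2}<\infty$ has these properties. By
Theorem~\ref{thm:main}(B), no smaller exponent guarantees them.

Two questions are not answered here. First, suppose that $\|\Psi\|_w<\infty$ for a
weight satisfying \eqref{eq:osgood}, but that $\|\Psi\|_{3/2}=\infty$ and $\delta$
is not closable. We have then proved the existence of the dynamics and the
approximate commutation \eqref{eq:approx}, but we have not constructed an
invariant domain for $\delta$. Second, the model of Sect.~\ref{sec:counter} is
not periodic. The threshold is thus exact in the setting of \cite{M1}, where no
translation covariance is assumed. We make no claim of optimality within the
periodic class.

\end{document}
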